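\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\A{\mathbb{A}}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\LL{\mathbb{L}}
\def\TT{\mathbb{T}}
\def\one{\mathbf{1}}
\def\cA{\mathcal{A}}
\def\cG{\mathcal{G}}
\def\cK{\mathcal{K}}
\def\cP{\mathcal{P}}
\def\cU{\mathcal{U}}
\def\cV{\mathcal{V}}
\def\mh{{\hat\mu}}
\def\M{\mathcal{M}^{\hat\mu}}
\def\Zmot{Z_{\mathrm{mot}}}
\def\sm{\smallsetminus}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Newt}{Newt}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}
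\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Kos}{Kos}

\begin{document}

\title[A short proof for simplicial nondegenerate singularities]{A short proof of the local motivic monodromy conjecture for simplicial nondegenerate singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Larson, Payne, and Stapledon established the local motivic monodromy conjecture for nondegenerate polynomials with simplicial Newton polyhedra. We give a short proof of their theorem. To each face that contributes a candidate pole we attach one cohomology class on a complete toric variety. If the class is nonzero, then the predicted eigenvalue of monodromy exists. If it vanishes for every face that contributes the pole, then a linear recurrence shows that the pole is fake.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

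\section{Introduction}

The motivic zeta function of a polynomial $f$ records the orders of contact of arcs with the hypersurface $f=0$. The monodromy conjecture predicts that each of its poles is accounted for by an eigenvalue of monodromy on the cohomology of a Milnor fiber. When $f$ is nondegenerate, there are explicit formulas on both sides in terms of the Newton polyhedron. Both formulas involve cancellation, and one must show that whenever an eigenvalue cancels, so does the corresponding pole.

Larson, Payne, and Stapledon \cite{LPS} did this in all dimensions for simplicial Newton polyhedra. The longest part of their proof removes the fake poles by means of a carefully constructed subdivision of the dual fan. Here we show that no subdivision is needed. The coefficients of the zeta function are sums over the lattice points in dilates of one polyhedron, and the operators that shift its facets act on these sums through a finite-dimensional algebra. The local factors of this algebra satisfy the relations of toric cohomology rings, and these same rings control the eigenvalues.

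\subsection{Main results}

Fix a field $\Bbbk$ of characteristic zero and a nonzero polynomial $f=\sum a_wx^w\in\Bbbk[x_1,\dots,x_n]$ with $f(0)=0$. Its Newton polyhedron is
\[
P=\Newt(f)=\conv\{w:a_w\neq0\}+\R^n_{\ge0}.
\]
For a face $\Gamma$ of $P$, put $f_\Gamma=\sum_{w\in\Gamma}a_wx^w$. One calls $f$ \emph{nondegenerate} if, for each nonempty compact face $\Gamma$, the polynomial $f_\Gamma$ and its partial derivatives have no common zero in $(\overline\Bbbk{}^*)^n$. The closed cones over the facets of $P$ that meet $\R^n_{>0}$ are the maximal cones of a fan $\Delta$ with support $\R^n_{\ge0}$. The polyhedron $P$ is called \emph{simplicial} when this fan is.

\begin{theorem}[{\cite[Theorem~1.1.1]{LPS}}]\label{t:main}
Let $f$ be nondegenerate, with simplicial Newton polyhedron. Then its local motivic zeta function $\Zmot(T)$ has a set of candidate poles $\cP$ such that $\exp(2\pi i\alpha)$ is a nearby eigenvalue of monodromy for all $\alpha\in\cP$.
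\end{theorem}

We prove the theorem in its original generality. The polyhedron need not meet the coordinate axes, the singularity need not be isolated, and the zeta function has coefficients in the equivariant Grothendieck ring with only $\LL$ inverted. The topological version, and the $p$-adic version in the case of good reduction, follow by specialization as in \cite[\S1.1]{LPS}. We do not treat the extensions to certain nonsimplicial polyhedra in \cite[\S7]{LPS}. The hypotheses of Theorem~\ref{t:main} are in force from now on.

\subsection{Background and motivation}

The motivic conjecture, due to Denef and Loeser \cite{DL98}, refines Igusa's conjecture on $p$-adic integrals. We recall the terms in its statement.

\subsubsection{Nearby eigenvalues}
Embed the field generated by the coefficients of $f$ in $\C$. At each point $c$ with $f(c)=0$, monodromy acts on the cohomology $H^*(\mathcal F_c,\C)$ of the Milnor fiber. A complex number is a \emph{nearby eigenvalue of monodromy} if the set of points $c$ at which it is an eigenvalue has the origin in its Zariski closure. The number $1$ always qualifies, since it occurs on $H^0(\mathcal F_0,\C)$.

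\subsubsection{The local motivic zeta function}
Let $\mh=\varprojlim\mu_m$. Write $\M$ for the Grothendieck ring of $\Bbbk$-varieties with good $\mh$-action, localized at $\LL=[\A^1]$. In this ring an affine space with a linear action has the same class as one with the trivial action. Let $\mathcal X_m$ be the variety of jets $\varphi\in(s\Bbbk[s]/s^{m+1})^n$ with $f(\varphi)=s^m$, on which $\mu_m$ acts by rescaling $s$. Then
\[
\Zmot(T)=\sum_{m\ge1}[\mathcal X_m]\,\LL^{-mn}T^m\in\M[[T]].
\]
The series used in \cite{LPS} is $\LL-1$ times this one, so our results apply to it as well. A finite set $\cP\subset\Q$ is a \emph{set of candidate poles} if $\Zmot(T)$ belongs to the $\M[T]$-algebra generated by the series $(1-\LL^aT^b)^{-1}$ with $a\in\Z$, $b\in\Z_{>0}$, and $a/b\in\cP$.

\subsection{Prior results}

The case of plane curves goes back to Loeser \cite{Loe88}; for the motivic form see \cite{BN20}. For nondegenerate surfaces, Lemahieu and Van Proeyen \cite{LVP11} proved the topological conjecture and identified the $B_1$-facets, which are pyramids of height one over a coordinate hyperplane, as the source of fake poles. Bories and Veys \cite{BV16} obtained the $p$-adic and naive motivic versions. Esterov, Lemahieu, and Takeuchi \cite{ELT22} and Quek \cite{Que22} studied fake poles from configurations of such facets in higher dimensions; see also the corrections in \cite[\S2.2]{LPS}. Recent work treats special poles of arbitrary polynomials, namely those of order at least $n-1$ \cite{Est26} and the remarkable poles \cite{BSZ26}. We know of no earlier proof of Theorem~\ref{t:main} besides those in the successive versions of \cite{LPS}.

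\subsection{Methods and structure of the paper}

\subsubsection{Key definitions}
Let $\cV$ be the set of vertices of $P$, let $\cU$ be the set of coordinate vectors $e_i$ whose axes miss $P$, and put $\cG=\cV\sqcup\cU$. The elements of $\cG$ generate the rays of $\Delta$ (see Section~\ref{ss:notation}). We regard $\Delta$ as a simplicial complex on $\cG$, so that a face of $\Delta$ is a linearly independent, possibly empty, subset of $\cG$.

A face $F\in\Delta$ is \emph{contributing} if its span contains $\one=(1,\dots,1)$. In that case we write
\begin{equation}\label{e:lambda}
\one=\sum_{V\in F}\lambda_VV,\qquad \alpha_F=-\sum_{V\in F\cap\cV}\lambda_V\in\Q.
\end{equation}
Every face containing $F$ is contributing too, with the same $\alpha_F$.

An \emph{apex} of a face $F\in\Delta$ is a vertex $A\in F\cap\cV$ such that, for some coordinate $j$, we have $A_j=1$ and $V_j=0$ for all other $V\in F$. Let $\cA_F$ be the set of apices. Thus the $B_1$ condition says that $\cA_F\ne\emptyset$.

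Take variables $\xi_V$ for $V\in\cG$, and write $\xi^D=\prod_{V\in D}\xi_V$ for $D\subset\cG$. For $F\in\Delta$, define
\[
H(F)=\C[\xi_V:V\in\cG]\big/\big(\theta_1,\dots,\theta_n,\ \xi^D \text{ for } D\cup F\notin\Delta\big),
\qquad \theta_j=\sum_{V\in\cG}V_j\,\xi_V.
\]
When $F$ is contributing, this is the cohomology ring of a complete toric variety.

\begin{definition}
A contributing face $F$ is \emph{active} if its \emph{apex class} $\xi^{\cA_F}$ is nonzero in $H(F)$.
\end{definition}

\subsubsection{Eigenvalues and poles}
Theorem~\ref{t:main} follows at once from the next two statements.

\begin{theorem}\label{t:eigen}
If $F$ is active, then $\exp(2\pi i\alpha_F)$ is a nearby eigenvalue of monodromy.
\end{theorem}

\begin{theorem}\label{t:poles}
The set $\cP=\{-1\}\cup\{\alpha_F: F\text{ active}\}$ is a set of candidate poles for $\Zmot(T)$.
\end{theorem}

The first is proved in Sections~\ref{s:eigen} and~\ref{s:local}, and the second in Sections~\ref{s:zeta} and~\ref{s:recurrence}. We rely on four published results, each stated where it is used: Varchenko's formula, Reisner's theorem, Poincar\'e duality for complete simplicial toric varieties, and the formula of Bultot and Nicaise for $\Zmot(T)$. The original proof rests on all four as well. No result of \cite{LPS} or of its companion \cite{LPS23} is assumed.

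\subsubsection{Relation to the original proof}
In \cite{LPS}, eigenvalues and poles are linked by a combinatorial condition on faces, called $U\!B_1$. Deducing it from the absence of an eigenvalue takes a duality theory for local face modules and a nonvanishing result from \cite{LPS23}. Deducing from it that a pole is fake takes the whole of \cite[\S6]{LPS}, which constructs neighborhoods of the critical cones, an auxiliary polytope indexed by chains of faces, and a generic deformation of that polytope. We replace the condition by the vanishing of the apex class, and those constructions by the recurrence in Section~\ref{s:recurrence}. These are the new ingredients.

The remaining steps adapt existing ideas, and we include their proofs. Section~\ref{s:eigen} is a variant of the nonnegative formula in \cite[\S3]{LPS}, which builds on \cite{Stap17}. Lemma~\ref{l:local} is due to Stanley and Athanasiadis \cite{Sta92,Ath12}, and our proof uses a subcomplex of the Koszul complex introduced in \cite{LPS23}. Proposition~\ref{p:active} borrows from \cite[\S\S3.3, 4.3]{LPS} the splitting of a face according to the numbers $\lambda_V$ and the use of a Gysin map. Lemma~\ref{l:apex}, and the idea of cancelling denominators over a polynomial ring before specializing to $\M$, come from \cite[\S5]{LPS}.

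The algebra in Section~\ref{s:recurrence} is also known. It is a deformation, studied by Horja \cite{Hor12}, of the $K$-theory ring of a toric stack, whose local factors were described by Borisov and Horja \cite{BH06}. Studying lattice sums by moving facets goes back to Pukhlikov and Khovanskii \cite{PK92}, and recurrences for such sums over dilates of a polytope appear in \cite{Joc19}.

\subsection{Notation}\label{ss:notation}

Write $[n]=\{1,\dots,n\}$. For $D\subset\cG$, let $\supp D$ be the set of $j\in[n]$ such that $V_j\neq0$ for some $V\in D$. A face $C\in\Delta$ is \emph{interior} if $\supp C=[n]$. It is \emph{full} if $|C|=|\supp C|$, that is, if it spans a coordinate subspace.

Put $\psi(V)=1$ for $V\in\cV$ and $\psi(V)=0$ for $V\in\cU$, and let
\[
Q=\{u\in\R^n:\pair uV\ge\psi(V)\text{ for all }V\in\cG\},\qquad
C(u)=\{V\in\cG:\pair uV=\psi(V)\}.
\]
Each coordinate axis contains exactly one element of $\cG$. Hence every $u\in Q$ has nonnegative coordinates, and $u_j=0$ if and only if $e_j\in C(u)\cap\cU$. If $C(u)$ meets $\cV$, then $u$ has minimum $1$ on $P$. This minimum is attained on the face $\Gamma$ with vertex set $C(u)\cap\cV$ and recession cone generated by $C(u)\cap\cU$, so the rays of the closed cone over $\Gamma$ correspond bijectively to the elements of $C(u)$. In this way the vertices of $Q$ correspond to the facets of $P$ that meet $\R^n_{>0}$. Therefore $\Delta$ is the normal fan of $Q$, and
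\begin{equation}\label{e:faces}
\Delta=\{C(u):u\in Q\}.
\end{equation}
We extend $\psi$ to $\R^n_{\ge0}$ so that it is linear on each cone of $\Delta$. Finally, let $\Delta^c=\{K\in\Delta:K\subset\cV\}$. The nonempty members of $\Delta^c$ are the vertex sets of the nonempty compact faces of $P$.

\section{Examples}

\subsection{Basic examples}

If $F$ is a maximal face of $\Delta$, then $H(F)=\C$, so $F$ is active exactly when it has no apex. The second example shows why smaller faces matter.

\begin{example}
For the Whitney umbrella $f=x_1^2-x_2^2x_3$, the vertices are $A=(0,2,1)$ and $B=(2,0,0)$, and $\cU=\{e_2,e_3\}$. There are two contributing faces, both maximal. The face $\{A,B,e_3\}$ has no apex and gives $-1$. The face $\{A,B,e_2\}$ has apex $A$ and gives $-3/2$. So $\cP=\{-1\}$, in agreement with the computation in \cite[\S2.1]{LPS}.
\end{example}

\begin{example}
For $f=x_1x_2+x_3^d$ with $d\ge2$, the vertices are $A=(1,1,0)$ and $B=(0,0,d)$. The maximal faces $\{A,B,e_1\}$ and $\{A,B,e_2\}$ both have apex $A$, so neither is active. Their common edge $F=\{A,B\}$ is contributing, with $\alpha_F=-1-1/d$ and $\cA_F=\{A\}$. It is active, because $H(F)=\C[\xi_A]/(\xi_A^2)$. Correspondingly, $\exp(-2\pi i/d)$ is an eigenvalue of monodromy of this $A_{d-1}$ singularity.
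\end{example}

\section{A formula for multiplicities of nearby eigenvalues}\label{s:eigen}

In this section we work over $\C$ and fix $\alpha\in\Q\sm\Z$. Let $m_c(\alpha)$ be the alternating sum over $k$ of the multiplicities of $\exp(2\pi i\alpha)$ on $H^k(\mathcal F_c,\C)$.

\subsection{Eigenvalues along coordinate subspaces}

For a lattice polytope $\gamma$ whose affine span misses the origin, let $\Vol(\gamma)$ be its normalized volume and $\rho_\gamma$ its lattice distance from the origin.

\begin{theorem}[{\cite[Theorem~4.1]{Var76}}]\label{t:varchenko}
For any nondegenerate polynomial $g$ vanishing at the origin,
\[
m_0(\alpha)=\sum_\gamma(-1)^{\dim\gamma}\Vol(\gamma),
\]
where $\gamma$ runs over the nonempty compact faces of $\Newt(g)$ that span a coordinate subspace and satisfy $\rho_\gamma\alpha\in\Z$.
\end{theorem}

For $C\in\Delta$, let $b(C)$ be the number of lattice points $w=\sum_{V\in C}w_VV$ with $0\le w_V<1$ and $\psi(w)+\alpha\in\Z$. Let $b^\circ(C)$ count those with every $w_V>0$. Then $b(C)=\sum_{D\subset C}b^\circ(D)$.

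\begin{lemma}\label{l:subspace}
Let $U\subset\cU$ be a face of $\Delta$. Then $f$ vanishes on the coordinate subspace spanned by $U$, and at a general point $c_U$ of this subspace,
\[
m_{c_U}(\alpha)=\sum_{\substack{C\text{ full}\\ C\cap\cU=U}}(-1)^{|C|-|U|-1}\,b(C).
\]
\end{lemma}

\begin{proof}
Let $I=\supp U$ and $J=[n]\sm I$, and let $\pi\colon\R^n\to\R^J$ be the projection. By \eqref{e:faces}, some $u\in Q$ vanishes on $U$. As $u\geq1$ on $P$, we get $0\notin\pi(P)$, so $f$ vanishes on $\C^I$. For general $c\in\C^I$, the polynomial $g(x)=f(x+c)$ has Newton polyhedron $\R^I_{\ge0}\times\pi(P)$. Its compact faces are the compact faces $\gamma$ of $\pi(P)$, and $g_\gamma=f_\Gamma(c,x_J)$, where $\Gamma=P\cap\pi^{-1}(\gamma)$ is a face of $P$ with recession cone $\R^I_{\ge0}$.

We first check that $g$ is nondegenerate (compare \cite[Proposition~7.2]{ELT22}). If not, then for some $\Gamma$ the locus in $(\C^*)^n$ where $f_\Gamma$ and the $\partial_jf_\Gamma$ with $j\in J$ vanish has an irreducible component $X$ that dominates $\C^I$. On a dense open subset of $X$, the forms $dx_i$ with $i\in I$ are linearly independent, and $0=df_\Gamma=\sum_{i\in I}\partial_if_\Gamma\,dx_i$. So all partial derivatives of $f_\Gamma$ vanish on $X$. By dominance, $X$ has a point $p$ over the algebraically closed field of Puiseux series in $s$ that maps to $sc$, for general $c\in\C^I$. The vector of orders of $p$ has positive $I$-coordinates, so its minimum on $\Gamma$ is attained on a compact face $\Gamma'$. Take lowest order terms in the equations $f_\Gamma(p)=0$ and $(x_k\partial_kf_\Gamma)(p)=0$ for $k\in[n]$. They show that the leading coefficients of $p$ form a common zero of $f_{\Gamma'}$ and its derivatives in $(\C^*)^n$. This contradicts the nondegeneracy of $f$.

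Now apply Theorem~\ref{t:varchenko} to $g$. The nonempty compact faces of $\pi(P)$ are cut out by the vectors $u\in\R^J_{>0}$ with minimum $1$ on $\pi(P)$. Extended by zero, these are the $u\in Q$ with $C(u)\cap\cU=U\ne C(u)$. So these faces correspond bijectively to the faces $C\neq U$ of $\Delta$ with $C\cap\cU=U$, where $\gamma$ is the simplex with vertices $\pi(C\sm U)$. It spans a coordinate subspace exactly when $C$ is full.

The lattice points $\sum_{V\in C}w_VV$ with $0\le w_V<1$ represent the elements of the group
\[
(\Z^n\cap\Span C)/\Z C\;\cong\;(\Z^J\cap\Span\gamma)/\Z\pi(C\sm U).
\]
This group has order $\rho_\gamma\Vol(\gamma)$, and $\psi$ induces a homomorphism from it onto $\rho_\gamma^{-1}\Z/\Z$. Thus $b(C)=\Vol(\gamma)$ if $\rho_\gamma\alpha\in\Z$, and $b(C)=0$ otherwise. Finally, $b(U)=0$ because $\alpha\notin\Z$.
\end{proof}

\subsection{An alternating sum of multiplicities}

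For $E\in\Delta$, put
\[
\ell(E)=\sum_{C\supset E,\ C\text{ full}}(-1)^{n-|C|}.
\]
This is the value at $1$ of the local $h$-polynomial of $\Delta$ relative to $E$.

\begin{proposition}\label{p:formula}
Let $U_0\subset\cU$ be a face of $\Delta$. Then
\[
\sum_{\substack{U\in\Delta\\ U_0\subset U\subset\cU}}(-1)^{n-|U|-1}m_{c_U}(\alpha)
=\sum_{D:\ D\cup U_0\in\Delta}b^\circ(D)\,\ell(D\cup U_0).
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{l:subspace}, the left side is the sum of $(-1)^{n-|C|}b(C)$ over all full faces $C\supset U_0$. Substitute $b(C)=\sum_{D\subset C}b^\circ(D)$ and exchange the two sums.
\end{proof}

\section{Apex classes and the local $h$-polynomial}\label{s:local}

\subsection{Nonnegativity}

We use the following standard consequence of Reisner's theorem.

\begin{theorem}[{\cite{Rei76}, \cite[Chapter~II and Lemma~III.2.4]{Sta96}}]\label{t:reisner}
Let $B$ be the face ring over $\C$ of the closed star of a face in a triangulation of a $(d-1)$-simplex. Suppose $d$ linear forms in $B$ have linearly independent restrictions to each maximal face of the star. Then they form a regular sequence, and the dimension of the quotient is the number of maximal faces of the star.
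\end{theorem}

\begin{lemma}\label{l:local}
For every $E\in\Delta$, the number $\ell(E)$ is the dimension of the ideal of $H(E)$ generated by the monomials $\xi^D$ such that $D\cup E$ is an interior face. In particular, $\ell(E)\ge0$.
\end{lemma}

\begin{proof}
Below, $S$ and $S'$ denote subsets of $[n]$ containing $\supp E$. The sets $D$ with $D\cup E\in\Delta$ and $\supp D\subset S$ form the closed star of $E$ in the restriction of $\Delta$ to $\R^S_{\ge0}$. Let $\Kos_S$ be the Koszul complex of $(\theta_j)_{j\in S}$ on the face ring of this star. By Theorem~\ref{t:reisner}, it has homology only in degree $0$, of dimension equal to the number $n_S$ of full faces $C\supset E$ with support $S$.

The complex $\Kos_S$ has a basis of elements $\mu\epsilon_J$, where $\mu$ is a nonzero monomial and $J\subset S$. Define the \emph{carrier} of $\mu\epsilon_J$ to be $J\cup\supp(D\cup E)$, where $D$ indexes the variables in $\mu$. The differential of $\mu\epsilon_J$ is a combination of the elements $\xi_V\mu\epsilon_{J\sm\{j\}}$ with $j\in J$ and $V_j\ne0$, so it never shrinks the carrier. Hence the basis elements with carrier $S$ span a subcomplex $\Kos_S^\circ$. Filtering $\Kos_S/\Kos^\circ_S$ by the size of the carrier gives the associated graded complex $\bigoplus_{S'\subsetneq S}\Kos^\circ_{S'}$.

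We claim that $\Kos^\circ_S$ has homology only in degree $0$. By induction on $|S|$, this holds for the quotient $\Kos_S/\Kos^\circ_S$. The long exact sequence then shows that $\mathrm H_k(\Kos^\circ_S)\to\mathrm H_k(\Kos_S)$ is injective for all $k\ge0$. This proves the claim, and also gives
\[
n_S=\sum_{S'\subset S}\dim\mathrm H_0(\Kos^\circ_{S'}).
\]
By M\"obius inversion, $\dim \mathrm H_0(\Kos^\circ_{[n]})=\sum_S(-1)^{n-|S|}n_S=\ell(E)$. The image of the injection $\mathrm H_0(\Kos^\circ_{[n]})\to\mathrm H_0(\Kos_{[n]})=H(E)$ is the ideal in the statement.
\end{proof}

\subsection{Nonvanishing for active faces}

Let $E\subset F$ be faces of $\Delta$. It is immediate from the presentations that $H(F)$ is a quotient of $H(E)$, and that there is a well-defined map
\begin{equation}\label{e:gysin}
H(F)\to H(E),\qquad p\mapsto\xi^{F\sm E}p.
\end{equation}
If $F$ is interior, the cones containing it project to a complete simplicial fan in $\R^n/\Span F$. Eliminating the $\xi_V$ with $V\in F$ by means of the linear relations, and rescaling the other variables, turns $H(F)$ into the usual presentation of the cohomology ring of the associated toric variety. Poincar\'e duality for this variety takes the following form.

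\begin{theorem}[{\cite[\S12.4]{CLS11}}]\label{t:duality}
Let $F$ be an interior face and let $C\supset F$ be a maximal face of $\Delta$. Then $\xi^{C\sm F}$ is nonzero in $H(F)$, and it is a multiple of every nonzero homogeneous element of $H(F)$.
\end{theorem}

\begin{proposition}\label{p:active}
Let $F$ be active, with coefficients $\lambda_V$ as in \eqref{e:lambda}, and let
\[
E=(F\cap\cU)\cup\{V\in F:\lambda_V\notin\Z\}.
\]
Then $\ell(E)>0$.
\end{proposition}

\begin{proof}
Let $F_+=\{V\in F\sm E:\lambda_V>0\}$. An apex has coefficient $1$ in \eqref{e:lambda}, so $\cA_F\subset F_+$. Put $E'=(F\sm F_+)\cup\cA_F$. Then $E\subset E'\subset F$ and $F_+=\cA_F\sqcup(F\sm E')$.

The face $E\cup F_+$ is interior, because it contains every $V$ with $\lambda_V>0$. The face $E'$ is also interior. Indeed, if $j\notin\supp(F\sm F_+)$, then $1=\sum_{V\in F_+}\lambda_VV_j$, where the $\lambda_V$ are positive integers. So exactly one $V\in F$ has $V_j\neq0$, and it lies in $F_+\subset\cV$ and has $V_j=1$. It is therefore an apex, and $j\in\supp E'$.

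Choose a maximal face $C\supset F$. As $F$ is active, Theorem~\ref{t:duality} gives a polynomial $p$ with $p\,\xi^{\cA_F}=\xi^{C\sm F}$ in $H(F)$. Applying \eqref{e:gysin} to $E'\subset F$ gives $p\,\xi^{F_+}=\xi^{C\sm E'}$ in $H(E')$, and this is nonzero by Theorem~\ref{t:duality}. Since $H(E')$ is a quotient of $H(E)$, the monomial $\xi^{F_+}$ is nonzero in $H(E)$. It lies in the ideal of Lemma~\ref{l:local}, so $\ell(E)>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:eigen}]
We may assume that $\alpha=\alpha_F$ is not an integer. Apply Proposition~\ref{p:formula} with $U_0=F\cap\cU$. All terms on the right are nonnegative by Lemma~\ref{l:local}. For $D=\{V\in F:\lambda_V\notin\Z\}$, the lattice point $\one-\sum_{V\in F}\lfloor\lambda_V\rfloor V$ shows that $b^\circ(D)>0$, and $\ell(D\cup U_0)>0$ by Proposition~\ref{p:active}. Hence some $m_{c_U}(\alpha)$ is nonzero. So $\exp(2\pi i\alpha)$ is an eigenvalue at all points of a dense subset of a coordinate subspace.
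\end{proof}

\section{A decomposition of the local motivic zeta function}\label{s:zeta}

\subsection{The formula of Bultot and Nicaise}

Let $L$ be a variable. For $\mathcal S\subset\Q$, let $\Lambda(\mathcal S)\subset\Z[L^{\pm1}][[T]]$ be the $\Z[L^{\pm1},T]$-algebra generated by the series $(1-L^aT^b)^{-1}$ with $b>0$ and $a/b\in\mathcal S$. For $K\in\Delta^c$, including $K=\emptyset$, define
\begin{equation}\label{e:ZK}
Z_K(L,T)=(L-1)^{n-|K|}\sum_{m\ge1}\ \sum_{\substack{u\in mQ\cap\Z^n\\ C(u/m)=K}}L^{-\pair u\one}\,T^m .
\end{equation}
Every $u$ in this sum has positive coordinates. So the coefficient of $T^m$ is a Laurent series in $L^{-1}$ that converges for real $L>1$.

We check that $Z_K\in\Lambda(\Q)$. Let $N(u)$ be the minimum of $u$ on $P$. If $K\ne\emptyset$, then $m=N(u)$ in \eqref{e:ZK}, and $u$ runs over the lattice points in the relative interior of the normal cone of $P$ along $\conv K$. This cone has dimension $n+1-|K|$. Partition its relative interior into relatively open simplicial cones without adding rays. The sum over each of them is a Laurent polynomial divided by $\prod_v(1-L^{-\pair v\one}T^{N(v)})$, where $v$ runs over the primitive ray generators. If $N(v)=0$, then $v$ is a coordinate vector and the factor is $1-L^{-1}$. At least one $v$ has $N(v)>0$, so there are at most $n-|K|$ such factors, and $(L-1)^{n-|K|}$ cancels them. If $K=\emptyset$, the sum is over $u\in\Z^n_{>0}$ and $1\le m<N(u)$. Summing first over $m$ gives
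\begin{equation}\label{e:empty}
(T-1)Z_\emptyset=\sum_{K\neq\emptyset}(L-1)^{|K|}Z_K-T,
\end{equation}
so $Z_\emptyset\in\Lambda(\Q)$ as well.

For $K\in\Delta^c$, let $M_K=\Z^n\cap\Span K$ and $\TT_K=\Spec\Bbbk[M_K]$. The linear function equal to $1$ on $K$ maps $M_K$ to $\Q/\Z$, the character group of $\mh$. This defines an action of $\mh$ on the torus $\TT_K$ by translations, and the action preserves $f_K:=f_{\conv K}$. Let $Y_K(1)=\{f_K=1\}\subset\TT_K$ with this action, and let $Y_K(0)=\{f_K=0\}\subset\TT_K$ with the trivial action. Here $f_\emptyset=0$, so $Y_\emptyset(0)$ is a point and $Y_\emptyset(1)$ is empty. Put
\[
Y_K=[Y_K(0)]\,\frac{T}{\LL-T}+[Y_K(1)]\in\M[[T]].
\]

\begin{theorem}[{\cite[Theorem~8.3.5]{BN20}}]\label{t:BN}
We have $\Zmot(T)=\sum_{\emptyset\ne K\in\Delta^c}Y_K\,Z_K(\LL,T)$.
\end{theorem}

In \cite{BN20} the formula is written with the corresponding hypersurfaces in $\mathbb G_m^n$, whose classes are $(\LL-1)^{n-|K|}$ times ours. Following \cite[\S5.2]{LPS}, we have moved this factor into $Z_K$.

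\subsection{Stable families of faces}

For $K\in\Delta^c$, put $W_K=Y_K-(\LL-1)^{|K|}/(\LL-T)$.

\begin{lemma}\label{l:apex}
If $A$ is an apex of $K\in\Delta^c$ and $K'=K\sm\{A\}$, then $W_K=-W_{K'}$.
\end{lemma}

\begin{proof}
Some coordinate equals $1$ on $A$ and $0$ on $K'$. It follows that $M_K=M_{K'}\oplus\Z A$ and $f_K=f_{K'}+a_Ax^A$, with $a_A\neq0$. For $\varepsilon\in\{0,1\}$, the projection $\TT_K\to\TT_{K'}$ therefore maps $Y_K(\varepsilon)$ isomorphically onto $\TT_{K'}\sm Y_{K'}(\varepsilon)$. It is equivariant for the translation actions and for the trivial actions. With either action, $\TT_{K'}$ is a product of punctured lines with linear actions, so its class is $(\LL-1)^{|K'|}$. Hence
\[
Y_K+Y_{K'}=\frac{\LL\,(\LL-1)^{|K'|}}{\LL-T}=\frac{(\LL-1)^{|K|}+(\LL-1)^{|K'|}}{\LL-T}.\qedhere
\]
\end{proof}

Call a subset $\cK\subset\Delta^c$ \emph{stable} if, whenever $A$ is an apex of $K\in\Delta^c$, it contains both or neither of $K$ and $K\sm\{A\}$. Put
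\[
Z_\cK=\sum_{K\in\cK}(-1)^{|K|}Z_K\in\Lambda(\Q).
\]

\begin{proposition}\label{p:stable}
The series $\Zmot(T)$ is a linear combination of $1$ and the series $Z_\cK(\LL,T)$ for stable $\cK$, with coefficients in $\M[T,(1-\LL^{-1}T)^{-1}]$.
\end{proposition}

\begin{proof}
Since $W_\emptyset=(T-1)/(\LL-T)$, Theorem~\ref{t:BN} and \eqref{e:empty} give
\[
\Zmot(T)=\frac{T}{\LL-T}+\sum_{K\in\Delta^c}W_K\,Z_K(\LL,T).
\]
Group the faces $K$ according to the value of $(-1)^{|K|}W_K$. Each group is stable, by Lemma~\ref{l:apex}.
\end{proof}

\section{Fake poles and a linear recurrence}\label{s:recurrence}

Let $\cP$ be as in Theorem~\ref{t:poles}. Fix a stable family $\cK$ and a real number $q>1$. We locate the poles of the rational function $Z_\cK(q,T)$ by finding a recurrence for its coefficients.

\subsection{Shift operators}

Let $\C[\tau^{\pm1}]$ be the ring of Laurent polynomials in variables $\tau_V$ for $V\in\cG$. Define a linear functional $\Phi$ on this ring by
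\[
\Phi(\tau^h)=\sum_{\substack{u\in\Z^n\\ \pair uV\ge h_V\text{ for all }V\in\cG}}q^{-\pair u\one}\qquad(h\in\Z^\cG).
\]
The sum converges, because the inequalities bound each coordinate of $u$ from below. For $D\subset\cG$, multiplying $\tau^h$ by $\prod_{V\in D}(1-\tau_V)$ has the effect of turning the inequalities indexed by $D$ into equalities. Put
\[
t=\prod_{V\in\cV}\tau_V,\qquad y_V=\frac{1-\tau_V^{-1}}{q-1},\qquad \Theta=\sum_{K\in\cK}y^K,
\]
where $y^K=\prod_{V\in K}y_V$. In \eqref{e:ZK}, the conditions on $u$ are $\pair uV=m\psi(V)$ for $V\in K$ and $\pair uV\ge m\psi(V)+1$ for $V\notin K$. So at $L=q$ the inner sum of $L^{-\pair u\one}$ equals $\Phi\big(t^m\prod_{V\in K}(1-\tau_V)\prod_{V\notin K}\tau_V\big)$, and therefore
\begin{equation}\label{e:coefficients}
Z_\cK(q,T)=(q-1)^n\sum_{m\ge1}\Phi\Big(t^m\,\Theta\prod_{V\in\cG}\tau_V\Big)\,T^m.
\end{equation}

Let $R$ be the quotient of $\C[\tau^{\pm1}]$ by the relations
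\begin{equation}\label{e:relations}
\prod_{V\in\cG}\tau_V^{V_j}=q^{-1}\quad(j\in[n]),\qquad\qquad\prod_{V\in D}(1-\tau_V)=0\quad(D\notin\Delta).
\end{equation}

\begin{lemma}\label{l:relations}
If $p\in\C[\tau^{\pm1}]$ maps to zero in $R$, then $\Phi(t^mp)=0$ for all large $m$.
\end{lemma}

\begin{proof}
By linearity, we may assume that $p$ is a monomial $\tau^h$ times one of the defining relations. For the $j$th relation of the first kind, substitute $u+e_j$ for $u$ in the definition of $\Phi$.

For $D\notin\Delta$, we must show that if $m$ is large, then no $u$ satisfies $\pair uV\ge m\psi(V)+h_V$ for all $V$ with equality on $D$. Write $\sum_{V\in D}V=\sum_{V\in C}c_VV$ with $C\in\Delta$ and all $c_V\ge0$. By \eqref{e:faces}, $C=C(u_0)$ for some $u_0\in Q$. Since $D\not\subset C$, pairing with $u_0$ gives
\[
\sum_{V\in D}\psi(V)<\sum_{V\in C}c_V\psi(V).
\]
Pairing with $u$ would give $\sum_{V\in D}(m\psi(V)+h_V)\ge\sum_{V\in C}c_V(m\psi(V)+h_V)$, which fails for large $m$.
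\end{proof}

\subsection{The local factors}

Let $z\in(\C^*)^\cG$ be a solution of \eqref{e:relations}. Then $G(z)=\{V:z_V\ne1\}$ is a face of $\Delta$, and
\begin{equation}\label{e:point}
\prod_{V\in G(z)}z_V^{V_j}=q^{-1}\qquad(j\in[n]).
\end{equation}
Faces are linearly independent, so each face occurs as $G(z)$ for only finitely many $z$. Thus $R$ is finite-dimensional, and it is the product of its local rings $R_z$. Taking absolute values in \eqref{e:point} shows that $G(z)$ is contributing, with $|z_V|=q^{-\lambda_V}$. In particular,
\begin{equation}\label{e:modulus}
|t(z)|=q^{\alpha_{G(z)}}.
\end{equation}

\begin{lemma}\label{l:vanish}
If no face containing $G(z)$ is active, then $\Theta=0$ in $R_z$.
\end{lemma}

\begin{proof}
Write $G=G(z)$. As $\tau_V/z_V-1$ is nilpotent in $R_z$, we may evaluate polynomials in the $\xi_V$ in $R_z$ by setting $\xi_V=\log(\tau_V/z_V)$. Then $\xi_V$ is a unit multiple of $\tau_V-z_V$. The element $y_V$ is a unit for $V\in G$, and it is a unit multiple of $\xi_V$ for $V\notin G$. So $y^D$ is a unit multiple of $\xi^{D\sm G}$ for every $D\subset\cG$, and \eqref{e:relations} yields
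\begin{equation}\label{e:log}
\theta_1=\dots=\theta_n=0,\qquad\qquad \xi^{D\sm G}=0\quad(D\notin\Delta).
\end{equation}

For $G\subset F\subset\cG$, let $\Theta_F$ be the sum of $y^K$ over those $K\in\cK$ with $K\cup G=F$. Each of these terms is a multiple of $\xi^{F\sm G}$. It suffices to prove that every $\Theta_F$ vanishes. If $F\notin\Delta$, this follows from \eqref{e:log}.

Suppose $F\in\Delta$, and let $A$ be an apex of $F$, with coordinate $j$. The $j$th equation in \eqref{e:point} forces $A\in G$ and $z_A=q^{-1}$. Consequently $1+y_A=(q-\tau_A^{-1})/(q-1)$ is a multiple of $\xi_A$. Moreover, $A$ is an apex of every subset of $F$ that contains it. Since $\cK$ is stable and $A\in G$, the index set of $\Theta_F$ is closed under inserting and deleting $A$. This holds for all $A\in\cA_F$, so
\[
\Theta_F=\prod_{A\in\cA_F}(1+y_A)\sum_{\substack{K\in\cK,\ K\cup G=F\\ K\cap\cA_F=\emptyset}}y^K
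\]
is a multiple of $\xi^{\cA_F}\xi^{F\sm G}$.

As $F$ is contributing but not active, the polynomial $\xi^{\cA_F}$ lies in the ideal generated by the $\theta_j$ and the $\xi^D$ with $D\cup F\notin\Delta$. For such $D$, the product $\xi^D\xi^{F\sm G}$ is a multiple of $\xi^{(D\cup F)\sm G}$. Hence $\xi^{\cA_F}\xi^{F\sm G}=0$ in $R_z$, by \eqref{e:log}.
\end{proof}

\subsection{Removing the fake poles}

\begin{proof}[Proof of Theorem~\ref{t:poles}]
Let $\chi(X)=\prod_z(X-t(z))^{\dim R_z}$, where the product is over the solutions $z$ with $\alpha_{G(z)}\in\cP$. Then $\chi(t)$ vanishes in $R_z$ for these $z$, and $\Theta$ vanishes in all other local factors by Lemma~\ref{l:vanish}. So $\chi(t)\Theta=0$ in $R$. By Lemma~\ref{l:relations}, the coefficients in \eqref{e:coefficients} eventually satisfy the linear recurrence with characteristic polynomial $\chi$. In view of \eqref{e:modulus}, every pole of $Z_\cK(q,T)$ in $\C$ lies on a circle $|T|=q^{-\alpha}$ with $\alpha\in\cP$.

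Now let $q$ vary. Write $Z_\cK=g/(d_1d_2)$ with $g\in\Z[L^{\pm1},T]$, where $d_1$ and $d_2$ are products of factors $1-L^aT^b$ with $a/b\in\cP$ and $a/b\notin\cP$, respectively. The leading coefficient of $d_2$ as a polynomial in $T$ is a unit of $\Z[L^{\pm1}]$. So we may write $g=g'd_2+r$ in $\Z[L^{\pm1},T]$, with $\deg_Tr<\deg_Td_2$. For each $q>1$, the function $Z_\cK(q,T)$ has no pole at any zero of $d_2(q,T)$. Hence $d_2(q,T)$ divides $g(q,T)$, and $r(q,T)=0$. As this holds for infinitely many $q$, we conclude that $r=0$.

Thus $Z_\cK=g'/d_1\in\Lambda(\cP)$ for every stable $\cK$. Since $-1\in\cP$, Proposition~\ref{p:stable} finishes the proof.
\end{proof}

This completes the proof of Theorem~\ref{t:main}.

\begin{remark}
Theorem~\ref{t:poles} also recovers the $U\!B_1$ criterion for fake poles from \cite[\S1.4]{LPS}. In our terms, its hypothesis is that every contributing face $F$ with $\alpha_F=\alpha$ has an apex $A$ such that $\supp(F\sm\{A\})$ omits only one coordinate $j$. We show by descending induction that no such $F$ is active. In $H(F)$, the relation $\theta_j=0$ expresses $\xi_A$ as a combination of the $\xi_V$ with $V\notin F$, $V_j\neq0$, and $F\cup\{V\}\in\Delta$. For such $V$, all apices of $F\cup\{V\}$ lie in $\cA_F\sm\{A\}$. By induction, $\xi^{\cA_F\sm\{A\}}=0$ in $H(F\cup\{V\})$, so $\xi_V\xi^{\cA_F\sm\{A\}}=0$ in $H(F)$ by \eqref{e:gysin}. Therefore $\xi^{\cA_F}=0$.
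\end{remark}

\end{document}
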